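\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\def\endpf{\hfill\ensuremath{\square}\par\medskip}
\def\R{\mathbb R}
\def\cZ{\mathcal Z}
\def\ii{\mathrm i}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rough Integrals beyond $H^1$]{Rough Singular Integrals and Marcinkiewicz Integrals on Product Spaces beyond the Hardy Space Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a scale $\cZ_\beta$, $0<\beta<1$, of kernel classes on a product of any number of spheres. We prove that the singular integral $T_\Omega$, its maximal truncation and the Marcinkiewicz integral are bounded on $L^p$ for all $\Omega\in\cZ_\beta$ if and only if $2/(2-\beta)<p<2/\beta$. The intersection of these classes contains the product Hardy space $H^1$, the kernels satisfying all the Grafakos--Stefanov conditions, and integrable kernels outside the sum of the two. This improves the recent $H^1$ theorems of Chen, Fan, Hu and Wang, and goes beyond the classical conditions even for one parameter. For a class that still properly contains $H^1$, we also allow bounded radial factors and polynomial mappings.
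\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge1$, $n_1,\dots,n_d\ge2$ and $\Sigma=S^{n_1-1}\times\dots\times S^{n_d-1}$. For $r\in(0,\infty)^d$ and $\theta\in\Sigma$ we write $r\theta=(r_1\theta_1,\dots,r_d\theta_d)$ and $dr/r=\prod dr_i/r_i$. Inequalities between $d$-tuples are coordinatewise. By a \emph{kernel} we mean a distribution $\Omega$ on $\Sigma$ with separate cancellation: $\langle\Omega,b\rangle=0$ whenever $b\in C^\infty(\Sigma)$ is independent of one of the variables $\theta_i$. For a Schwartz function $f$ on $\R^{n_1}\times\dots\times\R^{n_d}$, put $A_rf(x)=\langle\Omega,f(x-r\,\cdot)\rangle$ and
\begin{equation}\label{ops}
\begin{gathered}
T_\Omega f=\int_{(0,\infty)^d}A_rf\,\frac{dr}r,\qquad
T_\Omega^*f=\sup_{0<\epsilon<\epsilon'}\Big|\int_{\epsilon<r<\epsilon'}A_rf\,\frac{dr}r\Big|,\\
\mu_\Omega f=\Big(\int_{(0,\infty)^d}\Big|\frac1{s_1\cdots s_d}\int_{0<r<s}A_rf\,dr\Big|^2\frac{ds}s\Big)^{1/2}.
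\end{gathered}
\end{equation}
The first integral converges, since $|A_rf(x)|\le C_{\Omega,f,x}\prod\min(r_i,1/r_i)$. For $\Omega\in L^1$ these are the product singular integral with kernel $\Omega(y_1/|y_1|,\dots,y_d/|y_d|)\prod|y_i|^{-n_i}$, its maximal truncation, and the Marcinkiewicz integral. Taking only $\epsilon'=\infty$ changes $T_\Omega^*$ by a factor of at most $2^d$.

Let $\Lambda_i$ multiply the spherical harmonics of degree $j$ in $\theta_i$ by $j$. Then $\prod e^{-t_i\Lambda_i}\Omega$ is the Poisson extension of $\Omega$ to the product of the unit balls, at the radii $e^{-t_i}$. The space $H^1(\Sigma)$ consists of the integrable $\Omega$ with
\[
\|\Omega\|_{H^1}=\|C_+\Omega\|_1<\infty,\qquad C_+\Omega=\sup_{t>0}\Big|\prod_ie^{-t_i\Lambda_i}\Omega\Big|.
\]
For $d=2$ and kernels with separate cancellation, this is the condition used in \cite{CFHW}, by Theorem 1.3 there. For $\alpha>0$, the Grafakos--Stefanov class $\mathcal G_\alpha$ is defined by
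\[
\|\Omega\|_{\mathcal G_\alpha}=\sup_{v\in\Sigma}\int_\Sigma|\Omega(\theta)|\prod_i\Big(\log\frac3{|v_i\cdot\theta_i|}\Big)^\alpha d\theta<\infty .
\]
The letter $\rho$ denotes geodesic distance, and a cap is a geodesic ball. The constants in $\lesssim$ and $\cong$ depend only on dimensions, degrees, exponents and fixed cutoffs, unless a particular kernel has been fixed.

For $d=1$, two conditions besides those of Calder\'on and Zygmund \cite{CZ} are known to give boundedness for all $1<p<\infty$. The first is $\Omega\in H^1$; see \cite{Con,RW} for $T_\Omega$, \cite{FP} for $T_\Omega^*$ and \cite{DFP} for $\mu_\Omega$. The second is $\Omega\in\bigcap_\alpha\mathcal G_\alpha$. It is due to Grafakos and Stefanov \cite{GS}, who also showed that neither condition implies the other. A single $\alpha>1$ gives the range $(2\alpha)'<p<2\alpha$ for $T_\Omega$ \cite{FGP} and $\mu_\Omega$ \cite{CFP}; see \cite{HLY} for a product version. For $d=2$, the full range was obtained for $L^q$ kernels in \cite{Duo} and for Orlicz kernels in \cite{AQP,AACP} and the work cited there. Recently Chen, Fan, Hu and Wang \cite[Theorems 1.1 and 1.2]{CFHW} proved it for all three operators and $\Omega\in H^1(\Sigma)$.

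We replace both conditions by a weaker one, which limits how much of the oscillation of $\Omega$ can lie in a few thin zones. On $S^{n-1}$, let $\ell_v(\theta)=\arcsin(v\cdot\theta)$ be the latitude with respect to a pole $v\in S^{n-1}$. We call $\{|\ell_v-c|\le t\}$ a \emph{zone} of width $t$ and offset $c$. Given $t\in(0,1]^d$ and an integer $M\ge1$, a product $Z_1\times\dots\times Z_d$ of zones is \emph{$(t,M)$-admissible} if each $Z_i$ has width $t_i$ and offset $|c_i|\le M^2t_i$. Put
\[
Q_t=\prod_it_i\Lambda_ie^{-t_i\Lambda_i},\qquad K_t(M)=\sup_E\int_E|Q_t\Omega|\,d\theta,
\]
where $E$ runs over the unions of $M$ products that are $(t,M)$-admissible. The class $\cZ_\beta$ consists of the kernels with
\[
\|\Omega\|_{\cZ_\beta}=\sup_{M\ge1}M^{-\beta}\int_{(0,1]^d}K_t(M)\,\frac{dt}t<\infty .
\]
No integrability of $\Omega$ is required.

\begin{Theorem}\label{thm1}
Let $0<\beta<1$ and $\Omega\in\cZ_\beta$. If $2/(2-\beta)<p<2/\beta$, then
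\[
\|T_\Omega f\|_p+\|T_\Omega^*f\|_p+\|\mu_\Omega f\|_p\lesssim\|\Omega\|_{\cZ_\beta}\|f\|_p .
\]
In particular, the three operators are bounded for all $1<p<\infty$ if $\Omega\in\bigcap_\beta\cZ_\beta$.
\end{Theorem}

The proof is in Section \ref{sec2}. At each scale we remove the heaviest zones one group at a time, and show that what is left has a small Fourier transform. The range of $p$ is exact, including its endpoints, for each operator and in all dimensions.

\begin{Theorem}\label{thm2}
For every $\Sigma$ and $0<\beta<1$ there is a real $\Omega\in\cZ_\beta$, even in each variable, such that each of $T_\Omega$, $T_\Omega^*$, $\mu_\Omega$ is unbounded on $L^p$ whenever $1<p\le2/(2-\beta)$ or $2/\beta\le p<\infty$.
\end{Theorem}

This is proved in Section \ref{sec3}. To compare $\cZ_\beta$ with the earlier classes, define
\[
\mathcal N\Omega(\theta)=\sup\big\{|Q_t\Omega(\eta)|:\ t\in(0,1]^d,\ \rho(\theta_i,\eta_i)<t_i\text{ for all }i\big\}.
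\]
The condition $\mathcal N\Omega\in L^1$ replaces the square function that characterizes $H^1$ by a supremum. In Triebel--Lizorkin notation, it passes from $F^0_{1,2}$ to $F^0_{1,\infty}$. For example, $\Omega=\sum_j\cos2^j\phi$ on $S^1$ has bounded $\mathcal N\Omega$ and is not integrable.

\begin{Theorem}\label{thm3}
Let $0<\beta<1$.

\emph{(i)} Every kernel satisfies $\|\Omega\|_{\cZ_\beta}\lesssim\|\mathcal N\Omega\|_1\lesssim\|C_+\Omega\|_1$.

\emph{(ii)} If $\alpha>1/\beta$, then $\|\Omega\|_{\cZ_\beta}\lesssim\|\Omega\|_{\mathcal G_\alpha}$ for every kernel in $\mathcal G_\alpha$.

\emph{(iii)} There is an integrable kernel, even in each variable, which belongs to every $\cZ_\beta$ but not to $H^1+\mathcal G_\alpha+L(\log L)^\alpha$ for any $\alpha>0$.
\end{Theorem}

Thus Theorem \ref{thm1} strictly improves the two operator theorems of \cite{CFHW} and extends them to any number of parameters. Section \ref{sec4} derives (i) from an embedding of Carleson type. In Section \ref{sec5} the same embedding is applied to more general operators. Let $h\in L^\infty((0,\infty)^d)$ and $P(y)=(P_1(y_1),\dots,P_d(y_d))$, where $P_i:\R^{n_i}\to\R^{N_i}$ are polynomial mappings of degree at most $D$. Define $T^*_{\Omega,h,P}$ and $\mu_{\Omega,h,P}$ on $\prod\R^{N_i}$ by \eqref{ops}, with
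\[
A_rf(x)=h(r)\langle\Omega,f(x-P(r\,\cdot))\rangle .
\]

\begin{Theorem}\label{thm4}
If $\mathcal N\Omega\in L^1$, and in particular if the kernel $\Omega$ lies in $H^1(\Sigma)$, then
\[
\|T^*_{\Omega,h,P}f\|_p+\|\mu_{\Omega,h,P}f\|_p\lesssim\|h\|_\infty\|\mathcal N\Omega\|_1\|f\|_p,\qquad1<p<\infty,
\]
uniformly in the coefficients of $P$.
\end{Theorem}

\begin{Remark}\rm
(i) For $d=1$ and $\Omega\in H^1$, the singular integrals of Theorem \ref{thm4} are those of Fan and Pan \cite{FP}; see \cite{HAP} for unbounded $h$. An earlier result on product spaces, for an atomic class of Hardy type, is due to Ding \cite{Ding}. Radial factors with $L(\log L)^2$ kernels are reviewed in \cite{CHH}.

(ii) Theorem \ref{thm2} concerns the whole class $\cZ_\beta$, and its example is not a function. Subclasses can have a larger range: the exact ranges for $T_\Omega$ under $\mathcal G_\alpha$ in $\R^2$ and $\R^3$ are found in \cite{CFHR}. We do not claim that our condition is necessary for an individual kernel. Nor does it replace the results for odd kernels in \cite{CZ} or the Orlicz result for $\mu_\Omega$ in \cite{AACP}.

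(iii) Weak type $(1,1)$ fails already for $d=1$ and $\Omega\in H^1$ \cite{LM}. Endpoint estimates on product spaces for $L(\log L)^2$ kernels are proved in \cite{CHH}.
\end{Remark}

\section{Proof of Theorem \ref{thm1}}\label{sec2}

We begin with some facts on a single sphere $S^{n-1}$. A level set of $\ell_v$ is a round sphere, so it meets a cap $B$ of radius $\tau$ in a set of $(n-2)$-dimensional measure $O(\tau^{n-2})$. Since $|\nabla\ell_v|=1$, the coarea formula gives
\begin{equation}\label{zonecap}
|Z\cap B|\lesssim(t/\tau)|B|\quad\text{for every zone $Z$ of width $t$.}
\end{equation}
Fix a real $\varphi\in C_c^\infty((1/2,1))$ with $\int\varphi(s)e^{-s}ds=1$, and put $\Phi_t=\varphi(t\Lambda)$. For $0<t\le1$, $\rho=\rho(\theta,\eta)$ and every $L$, the integral kernels of $Q_t$ and $\Phi_t$ satisfy
\begin{equation}\label{kernels}
|Q_t(\theta,\eta)|+t|\nabla_\eta Q_t(\theta,\eta)|\lesssim\frac t{(t+\rho)^n},\qquad
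|\Phi_t(\theta,\eta)|\le\frac{C_Lt^{1-n}}{(1+\rho/t)^L}.
\end{equation}
The first bound follows by differentiating the Poisson kernel of the ball. The second is the localization estimate of \cite{NPW}; see also \cite[Section 2.6]{DX}. Decomposing dyadically in $\rho$ and using $\rho\ge|\ell_v(\theta)-\ell_v(\eta)|$, we get
\begin{equation}\label{level}
\int_{\{\ell_v=c\}}\big(|Q_t(\theta,\eta)|+|\Phi_t(\theta,\eta)|\big)\,d\mathcal H^{n-2}(\theta)\lesssim\frac1t\Big(1+\frac{|c-\ell_v(\eta)|}t\Big)^{-2}.
\end{equation}
On $\Sigma$ we put $\Phi_t=\prod\varphi(t_i\Lambda_i)$. Expansion in spherical harmonics and separate cancellation give
\begin{equation}\label{repro}
\langle\Omega,b\rangle=\int_{(0,1]^d}\int_\Sigma Q_t\Omega\;\Phi_tb\,d\theta\,\frac{dt}t
=\int_{(0,1]^d}\langle\Phi_tQ_t\Omega,b\rangle\frac{dt}t
\end{equation}
for $b\in C^\infty(\Sigma)$. The integrals converge absolutely, because $Q_t\Omega$ grows polynomially and $\Phi_tb$ decays rapidly as $\min t_i\to0$.

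The first lemma reduces everything to a Fourier estimate. It follows the method of \cite{DR,Duo}, with a Rademacher--Menshov splitting of the sharp cutoffs. We include $h$ and $P$ for use in Section \ref{sec5}.

For $m\in\mathbb N_0^d$, let $|m|=\sum m_i$ and let $\mathcal D_m$ be the partition of $[1,2)^d$ into dyadic boxes with sides $2^{-m_i}$. Write $2^kr=(2^{k_i}r_i)_i$, $[u]=\min(u,1/u)$ and
\[
\widehat\omega(r,\xi)=\int_\Sigma\omega(\theta)e^{-\ii\xi\cdot P(r\theta)}d\theta .
\]
The letter $w$ stands for either of the weights $1$ and $1/(r_1\cdots r_d)$. A \emph{gauge} on $\R^{N_i}$ is a function
\[
\varrho_i(\xi_i)=\Big(\sum_{\nu=1}^D|L_{i,\nu}\xi_i|^{2D!/\nu}\Big)^{1/(2D!)},
\]
where the $L_{i,\nu}$ are square matrices, not all zero.

\begin{Lemma}\label{lemLP}
Let $|h|\le1$, $\|\omega\|_1\lesssim1$, $0<\vartheta\le1$ and $\delta>0$. Suppose that for some gauges $\varrho_i$, both weights $w$, and all $k\in\mathbb Z^d$, $m$ and almost all $\xi$,
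\begin{equation}\label{hyp}
\Big(\sum_{J\in\mathcal D_m}\Big|\int_Jh(2^kr)\widehat\omega(2^kr,\xi)w(r)\,dr\Big|^2\Big)^{1/2}\lesssim\vartheta\,2^{-\delta|m|}\prod_i[2^{k_i}\varrho_i(\xi_i)]^\delta .
\end{equation}
Then for $1<p<\infty$ and $0<\gamma<2/\max(p,p')$,
\[
\|T^*_{\omega,h,P}f\|_p+\|\mu_{\omega,h,P}f\|_p\lesssim\vartheta^\gamma\|f\|_p ,
\]
uniformly in the gauges and in the coefficients of $P$.
\end{Lemma}

{\bf Proof:}
Choose a smooth $\psi$ supported in $[1/2,2]$ with $\sum_{j}\psi(2^ju)=1$ for $u>0$. Choose a smooth $\phi$ equal to $1$ on $[0,2]$ and to $0$ on $[4,\infty)$. Let $\Delta_k$ and $E_k$ have the multipliers $\prod\psi(2^{k_i}\varrho_i(\xi_i))$ and $\prod\phi(2^{k_i}\varrho_i(\xi_i))$. We use three standard facts, valid for $1<q<\infty$.

(a) We have $\|(\sum_k|\Delta_kf|^2)^{1/2}\|_q\lesssim\|f\|_q$ and
\[
\Big\|\Big(\sum_J\Big|\sum_k\Delta_kF_{k,J}\Big|^2\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum_{k,J}|\Delta_kF_{k,J}|^2\Big)^{1/2}\Big\|_q .
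\]

(b) There is a monotone operator $\mathcal M$, bounded on $L^q$, with $\sup_k|E_kF|\le\mathcal M|F|$.

(c) Uniformly in $\theta\in\Sigma$,
\[
\Big\|\Big(\sum_k\Big(\int_{[1,2]^d}|F_k(\cdot-P(2^kr\theta))|\,dr\Big)^2\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|_q .
\]

Facts (a) and (b) are the iterated Littlewood--Paley and maximal inequalities on $\prod(\R^{N_i})^D$ for the dilations $(\zeta_\nu)\mapsto(r^\nu\zeta_\nu)$. They pass to $\prod\R^{N_i}$ with the same constants by transference along the linear map given by the $L_{i,\nu}$; see \cite{Cal} and \cite[Chapter XI, \S2]{St}. The supremum of the averages in (c) is dominated by a composition of $d$ maximal operators along polynomial curves. These are bounded on every $L^q$, uniformly in the coefficients \cite[Chapter XI, \S2]{St}. So (c) follows from the lemma in \cite[\S2]{DR}.

By Fatou's lemma we may assume that $h$ has compact support in $(0,\infty)^d$. Put $\sigma_{k,J}f=\int_JA_{2^kr}f\,w(r)\,dr$, which vanishes for all but finitely many $k$, and
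\[
S_{l,m}f=\Big(\sum_{k\in\mathbb Z^d}\sum_{J\in\mathcal D_m}|\sigma_{k,J}\Delta_{k+l}f|^2\Big)^{1/2}.
\]
Plancherel's theorem and \eqref{hyp} give $\|S_{l,m}f\|_2\lesssim\vartheta2^{-\delta(|l|+|m|)}\|f\|_2$, where $|l|=\sum|l_i|$. Since
\[
\sum_{J\in\mathcal D_m}|\sigma_{k,J}F|\le\int_\Sigma|\omega(\theta)|\int_{[1,2]^d}|F(\cdot-P(2^kr\theta))|\,dr\,d\theta,
\]
Minkowski's inequality, (c) and (a) give $\|S_{l,m}f\|_q\lesssim\|f\|_q$. The assumption on $\gamma$ lets us choose $q\in(1,\infty)$ with $1/p=\gamma/2+(1-\gamma)/q$. Interpolating and summing, we obtain
\begin{equation}\label{square}
\sum_{l,m}\|S_{l,m}f\|_p\lesssim\vartheta^\gamma\|f\|_p .
\end{equation}

Every interval $[1,u)$ with $u\le2$ is a disjoint union of dyadic intervals, at most one of each length. Take $w=1$. If $2^{K_i}\le s_i<2^{K_i+1}$, it follows that
\[
\Big|\frac1{s_1\cdots s_d}\int_{0<r<s}A_rf\,dr\Big|\le\sum_m\sum_{k\le K}2^{-|K-k|}\max_{J\in\mathcal D_m}|\sigma_{k,J}f| .
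\]
By Young's inequality in $K$, $\mu_{\omega,h,P}f\lesssim\sum_{l,m}S_{l,m}f$, and \eqref{square} applies.

For the truncations take $w=1/(r_1\cdots r_d)$. In one coordinate, let $2^K\le\epsilon<2^{K+1}$. Then $[\epsilon,\infty)$ is obtained from $\bigcup_{k\ge K}2^k[1,2)$ by removing intervals $2^KJ$, with at most one dyadic $J$ of each length $2^{-1},2^{-2},\dots$. Moreover $\mathbf 1_{2^KJ}=\sum_{k\ge K}\mathbf 1_{2^kJ}-\sum_{k\ge K+1}\mathbf 1_{2^kJ}$. Using this in every coordinate gives
\[
T^*_{\omega,h,P}f\lesssim\sum_{l,m}\ \sup_{K\in\mathbb Z^d}\max_{J\in\mathcal D_m}\Big|\sum_{k\ge K}\sigma_{k,J}\Delta_{k+l}f\Big| .
\]
Fix $l,m$ and split the sum over $k$ according to the cosets $\Gamma$ of $3\mathbb Z^d$. For a given coset it suffices to consider $K\in\Gamma$. The supports of $\psi$ and $\phi$ then give
\[
\sum_{k\in\Gamma,\,k\ge K}\sigma_{k,J}\Delta_{k+l}f=E_{K+l}F_J,\qquad F_J=\sum_{k\in\Gamma}\Delta_{k+l}\sigma_{k,J}f .
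\]
By (b), the supremum over $K$ and $J$ is at most $\mathcal M\big((\sum_J|F_J|^2)^{1/2}\big)$. By (a), its $L^p$ norm is $O(\|S_{l,m}f\|_p)$. Now apply \eqref{square}.
\endpf

For the rest of this section $h=1$ and $P(y)=y$. Put
\[
V_m(\omega,\xi)=\Big(\sum_{J\in\mathcal D_m}\Big|\int_J\widehat\omega(r,\xi)w(r)\,dr\Big|^2\Big)^{1/2}.
\]
For fixed $\xi$ and $\nu\in\mathbb Z^d$, let $z_\nu(\omega)$ be the integral of $|\omega|$ over the set where $\xi_i\cdot\theta_i\in[\nu_i-\frac12,\nu_i+\frac12)$ for all $i$.

\begin{Lemma}\label{lemslab}
For $0<a<1/2$ and $\omega\in L^1(\Sigma)$,
\[
V_m(\omega,\xi)\lesssim2^{-(\frac12-a)|m|}U(\omega),\qquad U(\omega)^2=\sum_\nu z_\nu(\omega)^2\prod_i(1+|\nu_i|)^{-2a}.
\]
\end{Lemma}

{\bf Proof:}
Let $F=\sum_Jc_J\mathbf 1_J$ with $\sum|c_J|^2=1$, and let $\chi\in C_c^\infty(\R^d)$ equal $w$ on $[1,2]^d$. Then
\[
\Big|\sum_Jc_J\int_J\widehat\omega(r,\xi)w(r)\,dr\Big|\le\sum_\nu z_\nu(\omega)y_\nu,\qquad y_\nu=\sup_{\nu+[-\frac12,\frac12]^d}|\widehat{\chi F}| .
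\]
Since $\widehat{\chi F}$ is the convolution of $\widehat F$ with a fixed Schwartz function,
\[
\sum_\nu y_\nu^2\prod_i(1+|\nu_i|)^{2a}\lesssim\int_{\R^d}|\widehat F(s)|^2\prod_i(1+|s_i|)^{2a}ds .
\]
We have $|\widehat F(2^ms)|\lesssim2^{-|m|}|C(s)|\prod(1+|s_i|)^{-1}$, where $C$ is a $2\pi$-periodic trigonometric polynomial with coefficients $c_J$. So the last integral is at most a constant times
\[
2^{-(1-2a)|m|}\int_{\R^d}|C(s)|^2\prod_i(1+|s_i|)^{2a-2}ds\lesssim2^{-(1-2a)|m|},
\]
by Parseval's identity and $2a-2<-1$. The Cauchy--Schwarz inequality and duality finish the proof.
\endpf

\begin{Lemma}\label{lemzone}
Let $t\in(0,1]^d$ and $M\ge1$. Suppose that $\|g\|_1\le1$ and that $\int_Z|g|\le1/M$ for every $(t,M)$-admissible $Z$. For each $\varepsilon>0$ there is $\delta=\delta(\varepsilon,d)>0$ such that, whenever all $\xi_i\ne0$,
\[
V_m(\Phi_tg,\xi)\lesssim M^{-1+\varepsilon}2^{-\delta|m|}\prod_i[t_i|\xi_i|]^\delta .
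\]
\end{Lemma}

{\bf Proof:}
Put $\omega=\Phi_tg$, so that $\|\omega\|_1\lesssim1$. Write $\lambda_i=|\xi_i|$, $u_i=t_i\lambda_i$ and $\ell_i=\ell_{\xi_i/\lambda_i}$. Let $\kappa_i=1/t_i$ if $u_i\le1/30$, and $\kappa_i=1$ otherwise. In both cases
\begin{equation}\label{kappa}
\min\{1,t_i(1+\lambda_i)\}\gtrsim1/\kappa_i .
\end{equation}

{\bf Step 1: the gain in $M$.}
By \eqref{level}, the image of $|\omega|\,d\theta$ under $(\ell_1,\dots,\ell_d)$ has a density
\begin{equation}\label{density}
G(c)\lesssim\int_\Sigma|g(\eta)|\prod_i\frac1{t_i}\Big(1+\frac{|c_i-\ell_i(\eta_i)|}{t_i}\Big)^{-2}d\eta .
\end{equation}
Suppose that $|c_i|\le M^2t_i/2$ for all $i$. The set where all $|\ell_i(\eta_i)|\le M^2t_i$ is covered by the admissible products with offsets in $t_i\mathbb Z$, and each of these has mass at most $1/M$. Off this set, one of the decaying factors in \eqref{density} is $O(M^{-4})$. Hence
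\begin{equation}\label{density2}
G(c)\lesssim M^{-1}\prod_it_i^{-1}.
\end{equation}

Put $c_i^*=\frac12M^2\min\{t_i,(1+\lambda_i)^{-1}\}$. Write $\omega=\omega'+\omega''$, where $\omega'$ is the restriction of $\omega$ to the set where all $|\ell_i|\le c_i^*$. Note that $1+\lambda|\sin c|\gtrsim(1+\lambda)|c|$ for $|c|\le\pi/2$. So if $z_\nu(\omega'')\ne0$, then $1+|\nu_i|\gtrsim M^2/\kappa_i$ for some $i$, by \eqref{kappa}. Therefore
\[
U(\omega'')\lesssim M^{-2a}\prod_i\kappa_i .
\]
If $z_\nu(\omega')\neq0$, then $|\nu_i|\le M^2$ for all $i$. For $j\in\mathbb Z$, the substitution $s=\lambda\sin c$ shows that the interval $I_j=\{|c|\le\pi/2:|\lambda\sin c-j|\le\frac12\}$ satisfies
\[
|I_j|^2\lesssim(1+\lambda)^{-1}\big(1+\big|\lambda-|j|\big|\big)^{-1}.
\]
Since $1+\lambda\le(1+|j|)+(1+|\lambda-|j||)$, it follows that
\[
\sum_{|j|\le M^2}\frac{|I_j|^2}{1+|j|}\lesssim\frac1{(1+\lambda)^2}\sum_{|j|\le M^2}\Big(\frac1{1+|j|}+\frac1{1+|\lambda-|j||}\Big)\lesssim\frac{\log2M}{(1+\lambda)^2}.
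\]
Together with \eqref{density2}, this gives
\[
U(\omega')^2\lesssim M^{-2}\prod_i\frac{M^{2(1-2a)}\log2M}{t_i^2(1+\lambda_i)^2}.
\]
By \eqref{kappa} and Lemma \ref{lemslab},
\begin{equation}\label{main}
V_m(\omega,\xi)\lesssim2^{-(\frac12-a)|m|}M^{-1+d(1-2a)}(\log2M)^{d/2}\prod_i\kappa_i .
\end{equation}

{\bf Step 2: decay in one frequency variable.}
Suppose that $u_i\ge1$. If $|\xi_i\cdot\theta_i|\le2u_i^{1/2}$, then $|\ell_i|\le\pi t_iu_i^{-1/2}$. Integrating \eqref{density} shows that this set has $|\omega|$-mass $O(u_i^{-1/2})$. On its complement $|\nu_i|\ge u_i^{1/2}$. Hence
\begin{equation}\label{high}
V_m(\omega,\xi)\lesssim U(\omega)\lesssim u_i^{-a/2},
\end{equation}
and this bound is trivial for $1/30<u_i<1$.

Suppose that $u_i\le1/30$, and let $j=\lceil1/(2t_i)\rceil$. In the variable $\theta_i$, the function $\omega$ is orthogonal to the polynomials of degree less than $j$. Taylor's formula gives, for $r\in[1,2]^d$,
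\[
|\widehat\omega(r,\xi)|\lesssim(2\lambda_i)^j/j!\le(4eu_i)^j\lesssim u_i2^{-j}.
\]
So for every $L$,
\begin{equation}\label{low}
V_m(\omega,\xi)\le C_Lu_it_i^L .
\end{equation}

Now take a geometric mean. Give the weight $1-d\sigma$ to \eqref{main} and, for each $i$, the weight $\sigma$ to whichever of \eqref{high} and \eqref{low} applies. With $L=1/\sigma$, the factors $\kappa_i$ are absorbed. Choosing $a$ close to $1/2$ and $\sigma$ small proves the lemma.
\endpf

{\bf Proof of Theorem \ref{thm1}:}
Choose $\gamma$ with $\beta<\gamma<2/\max(p,p')$. Apply Lemma \ref{lemLP} with $\varrho_i=t_i|\xi_i|$, $\vartheta=M^{-1+\varepsilon}$ and the exponent $\gamma/(1-\varepsilon)$, where $\varepsilon$ is small. For $g$ as in Lemma \ref{lemzone} we obtain
\begin{equation}\label{piece}
\|T^*_{\Phi_tg}f\|_p+\|\mu_{\Phi_tg}f\|_p\lesssim M^{-\gamma}\|f\|_p .
\end{equation}

Fix $t$ and put $g=Q_t\Omega$. The poles and offsets range over a compact set, so the supremum defining $K_t(M)$ is attained by some union $E(M)$ of $M$ admissible products. For one of these products, the part not covered by the others has $|g|$-mass at most $K_t(M)/M$. Replacing that product by another admissible $Z$ cannot increase the total mass. Thus
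\begin{equation}\label{exchange}
\int_{Z\setminus E(M)}|g|\le K_t(M)/M\quad\text{for every $(t,M)$-admissible }Z .
\end{equation}
For $j\ge0$, let $g_j$ be the restriction of $g$ to $E(2^{j+1})\setminus\bigcup_{1\le l\le j}E(2^l)$. Finitely many admissible products cover $\Sigma$, so $g=\sum_jg_j$ almost everywhere and the sum is finite. We have
\[
\|g_j\|_1\le K_t(2^{j+1}),\qquad\int_Z|g_j|\le2^{-j}K_t(2^{j+1})
\]
for every $(t,2^j)$-admissible $Z$. The second bound is trivial for $j=0$ and follows from \eqref{exchange} for $j\ge1$. By \eqref{piece},
\[
\|T^*_{\Phi_tQ_t\Omega}f\|_p+\|\mu_{\Phi_tQ_t\Omega}f\|_p\lesssim\sum_{j\ge0}2^{-\gamma j}K_t(2^{j+1})\|f\|_p .
\]
We integrate in $t$, using \eqref{repro} and Minkowski's inequality, to get
\[
\|T_\Omega^*f\|_p+\|\mu_\Omega f\|_p\lesssim\sum_{j\ge0}2^{(\beta-\gamma)j}\|\Omega\|_{\cZ_\beta}\|f\|_p .
\]
The series converges, and $|T_\Omega f|\le T_\Omega^*f$.
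\endpf

\section{Proof of Theorem \ref{thm2}}\label{sec3}

We use a lacunary angular series. Series of this kind also serve as endpoint examples in \cite{ST}. Let $n=n_1$, and write the points of $S^{n-1}$ as $(se^{\ii\phi},\theta'')\in\mathbb C\times\R^{n-2}$. Take a smooth $\chi\ge0$ with $\chi(s)=0$ for $s\le1/2$ and $\chi(1)=1$, and put
\[
\omega=\sum_{j\ge1}2^{j\beta}\chi(s)\cos2^j\phi,\qquad\Omega=\omega\otimes Y .
\]
Here $Y$ is a product of nonzero real spherical harmonics of degree $2$ in $\theta_2,\dots,\theta_d$, and is omitted if $d=1$. Integration by parts in $\phi$ shows that the series defines a distribution with
\begin{equation}\label{order}
|\langle\omega,b\rangle|\lesssim\sup_{s\ge1/2}|\partial_\phi b| .
\end{equation}
Combined with \eqref{kernels}, it also gives
\[
\|Q_{t_1}\omega\|_\infty\lesssim\sum_j2^{j\beta}\min\{1,(2^jt_1)^{-1}\}\lesssim t_1^{-\beta}.
\]
By \eqref{zonecap}, $K_t(M)\lesssim t_1^{-\beta}t_2\cdots t_d\min(1,Mt_1)$. Hence $\Omega\in\cZ_\beta$.

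The operators $T_\Omega$ and $\mu_\Omega$ factor on tensor products, and $T_Y$ and $\mu_Y$ are nonzero. So it suffices to treat $T_\omega$ and $\mu_\omega$. Put $q=\min(p,p')$, so that $q\le2/(2-\beta)<2$. For bounded $h\ge0$, let $T_hf=\int_0^\infty h(r)A_rf\,dr/r$, where $A_r$ is formed with $\omega$. We claim that
\begin{equation}\label{necessary}
T_h\text{ bounded on }L^p\quad\Longrightarrow\quad\sum_{j\ge1}h_j^q<\infty,\qquad h_j=\inf_{[2^{j-1},2^{j+3}]}h .
\end{equation}

If the convolution operator $T_h$ is bounded on $L^p$, then it is bounded on $L^q$. Apply it to $f_R(x)=e^{-|x'|^2/2}e^{-|x''|^2/R^2}$, where $x=(x',x'')\in\mathbb C\times\R^{n-2}$. By \eqref{order} and dominated convergence, $T_hf_R(x',Rx'')\to e^{-|x''|^2}F(x')$ as $R\to\infty$, where
\[
F(x')=\int_0^\infty h(r)\big\langle\omega,e^{-|x'-rse^{\ii\phi}|^2/2}\big\rangle\frac{dr}r .
\]
Fatou's lemma gives $F\in L^q(\R^2)$. For $\lambda=2^j$ and $u>0$, a direct computation gives
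\begin{equation}\label{coefficient}
\int_{-\pi}^\pi F(ue^{\ii\psi})\cos\lambda\psi\,d\psi=\lambda^\beta\int_{[1/2,1]}\int_0^\infty h(r)a_\lambda(rs,u)\frac{dr}r\,d\nu(s).
\end{equation}
Here $\nu$ is a fixed nonzero finite positive measure, which is a point mass at $1$ if $n=2$, and
\[
a_\lambda(y,u)=e^{-(y-u)^2/2}\int_{-\pi}^\pi e^{-yu(1-\cos\phi)}\cos\lambda\phi\,d\phi .
\]
We have $a_\lambda\ge0$, because $e^{yu\cos\phi}$ has nonnegative Fourier coefficients. Moreover, as $\lambda\to\infty$,
\[
\lambda\int_{-\pi}^\pi e^{-c\lambda^2(1-\cos\phi)}\cos\lambda\phi\,d\phi\longrightarrow\int_\R e^{-cx^2/2}\cos x\,dx>0
\]
uniformly for $c\in[1/2,5]$. So $a_\lambda(y,u)\gtrsim1/\lambda$ when $\lambda$ is large, $\lambda\le u\le2\lambda$ and $|y-u|\le1$. For these $u$, the quantity \eqref{coefficient} is $\gtrsim\lambda^{\beta-2}h_j$. H\"older's inequality in $\psi$ now gives
\[
\int_{\lambda\le|x'|\le2\lambda}|F|^q\gtrsim\lambda^{2-(2-\beta)q}h_j^q\ge h_j^q .
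\]
Summing over $j$ proves \eqref{necessary}.

Taking $h=1$ shows that $T_\omega$, and hence $T_\omega^*$, is unbounded. For $\mu_\omega$, let $b(s)=(\log s)^{-1/q}\mathbf 1_{s\ge2}$, which belongs to $L^2(ds/s)$ since $q<2$. The function $h(r)=r\int_r^\infty b(s)s^{-2}ds$ is bounded, and
\[
|T_hf|=\Big|\int_0^\infty b(s)\Big(\frac1s\int_0^sA_rf\,dr\Big)\frac{ds}s\Big|\lesssim\mu_\omega f .
\]
Since $h_j\gtrsim j^{-1/q}$, \eqref{necessary} shows that $\mu_\omega$ is unbounded on $L^p$.
\endpf

\begin{Remark}\rm
The partial sums of the series are uniformly bounded in $\cZ_\beta$. By Fatou's lemma, the inequality of Theorem \ref{thm1} therefore fails outside its range even when it is restricted to smooth kernels. The example also shows that Theorem \ref{thm4} becomes false if $Q_t$ is replaced by $t_1^\beta Q_t$ in the definition of $\mathcal N$, however small $\beta>0$ is.
\end{Remark}

\section{Proof of Theorem \ref{thm3}}\label{sec4}

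For $d\ge2$, Carleson measures cannot be tested on rectangles alone. The next lemma says that rectangles do suffice when there is a power gain. Its proof is a variant of the covering arguments of Journ\'e \cite{J} and Pipher \cite{Pi}.

\begin{Lemma}\label{lemCar}
Let $\delta>0$, and let $b\ge0$ be measurable on $(0,1]^d\times\Sigma$. Suppose that
\[
\int_Rb(t,\theta)\,d\theta\le|R|\prod_i(t_i/\tau_i)^\delta
\]
for every $t$ and every product $R$ of caps with radii $\tau_i\in[t_i,1]$. Then
\[
\int_{(0,1]^d}\int_\Sigma|Q_t\Omega|\,b\,d\theta\,\frac{dt}t\lesssim\|\mathcal N\Omega\|_1 .
\]
\end{Lemma}

{\bf Proof:}
On each sphere $S^{n-1}$, take nested finite partitions indexed by $j\ge0$, whose cells have diameter less than $2^{-j-1}$ and measure $\cong2^{-j(n-1)}$. Radial projections of dyadic grids on the faces of a cube will do. A rectangle is a product of cells. For a rectangle $R$ of generation $j\in\mathbb N_0^d$, let $b_R$ be the integral of $b\,d\theta\,dt/t$ over $\prod(2^{-j_i-1},2^{-j_i}]\times R$. On this region $|Q_t\Omega|\le\inf_R\mathcal N\Omega$. By the layer-cake formula, it suffices to prove
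\begin{equation}\label{packing}
\sum_{R\subset U}b_R\lesssim|U|
\end{equation}
for every finite union $U$ of rectangles. The hypothesis gives, for every rectangle $R_0$ and $m\in\mathbb N_0^d$,
\begin{equation}\label{rect}
\sum_{R\subset R_0,\ \operatorname{gen}R=\operatorname{gen}R_0+m}b_R\lesssim2^{-\delta|m|}|R_0| .
\end{equation}
We show by induction on $d$ that \eqref{rect} implies \eqref{packing} for any nonnegative numbers $b_R$. For $d=0$ the space is a point and there is nothing to prove.

Write $R=I\times R'$, and let $I^{(m)}$ be the $m$-th ancestor of $I$. Put
\[
U_I=\{\theta':I\times\{\theta'\}\subset U\},\qquad D_I=U_I\setminus U_{I^{(1)}},
\]
with $D_I=U_I$ in generation $0$. The sets $I\times D_I$ are disjoint subsets of $U$, and $U_I=\bigcup_mD_{I^{(m)}}$. If $R\subset U$, then $R'\subset U_I$. So for some $m$, with $J=I^{(m)}$ and $c=1-2^{-\delta/4}$, we have
\[
|R'\cap D_J|\ge c2^{-\delta m/4}|R'| .
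\]
Thus $R'$ lies in the set $D_{J,m}$ where the dyadic strong maximal function of $\mathbf 1_{D_J}$ is at least $c2^{-\delta m/4}$. The $L^2$ bound for that maximal function gives $|D_{J,m}|\lesssim2^{\delta m/2}|D_J|$.

For fixed $J$ and $m$, the numbers $2^{\delta m}|J|^{-1}\sum_{I^{(m)}=J}b_{I\times R'}$ satisfy \eqref{rect} in $d-1$ variables. We apply the inductive hypothesis to finite unions of rectangles in $D_{J,m}$ and obtain
\[
\sum_{R\subset U}b_R\lesssim\sum_{J,m}2^{-\delta m}|J||D_{J,m}|\lesssim\sum_J|J||D_J|\le|U| .
\]
This is \eqref{packing}.
\endpf

{\bf Proof of (i):}
Fix $M$. Choose unions $E_t$ of $M$ admissible products with $\int_{E_t}|Q_t\Omega|\ge K_t(M)/2$. This can be done measurably in $t$, by taking the poles and the ratios $c_i/t_i$ from a countable dense set. By \eqref{zonecap},
\[
|E_t\cap R|\lesssim|R|\min\Big(1,M\prod_i\frac{t_i}{\tau_i}\Big)\le M^\beta|R|\prod_i\Big(\frac{t_i}{\tau_i}\Big)^\beta .
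\]
Lemma \ref{lemCar}, applied to a constant multiple of $M^{-\beta}\mathbf 1_{E_t}$, gives the first inequality.

For the second, recall that a harmonic function $u$ satisfies
\[
|t\nabla u(z)|^{1/2}\lesssim\frac1{|B(z,t/10)|}\int_{B(z,t/10)}|u|^{1/2},
\]
by the interior gradient estimate and \cite[Section 9, Lemma 2]{FS}. Apply this to the Poisson extension of $\Omega$, in each variable in turn, at $z_i=e^{-t_i}\eta_i$. In polar coordinates we get
\[
(\mathcal N\Omega)^{1/2}\lesssim\mathcal M_1\cdots\mathcal M_d\big((C_+\Omega)^{1/2}\big),
\]
where $\mathcal M_i$ is the Hardy--Littlewood maximal operator on $S^{n_i-1}$. Now take $L^2$ norms.
\endpf

{\bf Proof of (ii):}
On one sphere, let $Z$ have pole $v$, width $t$ and offset $|c|\le M^2t$. Put $s=\min(1,M^2t)$. By \eqref{level},
\[
\int_Z|Q_t(\theta,\eta)|\,d\theta\lesssim\min\Big(1,\frac s{|v\cdot\eta|}\Big)\lesssim\Big(\frac{\log(3/|v\cdot\eta|)}{\log(3/s)}\Big)^\alpha .
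\]
Normalize $\|\Omega\|_{\mathcal G_\alpha}=1$, so that $\|Q_t\Omega\|_1\lesssim1$. Choose $\gamma$ with $1/\alpha<\gamma<\beta$, and put $s_i=\min(1,M^2t_i)$. Then
\[
K_t(M)\lesssim\min\Big(1,M\prod_i\Big(\log\frac3{s_i}\Big)^{-\alpha}\Big)\le M^\gamma\prod_i\Big(\log\frac3{s_i}\Big)^{-\alpha\gamma}.
\]
Since $\alpha\gamma>1$, the integral against $dt/t$ is $O(M^\gamma(\log2M)^d)=O(M^\beta)$.
\endpf

{\bf Proof of (iii):}
Let $B\subset S^{n-1}$, $n=n_1$, be a cap of small radius $\tau$, and let $L\ge100$. Choose a maximal $4\tau/L$-separated set $X$ in the concentric cap of radius $\tau/2$, so that $\#X\cong L^{n-1}$. Let $F$ be the union of the caps of radius $\tau/L^2$ centered on $X$. Put
\[
a=\frac{\mathbf 1_F}{|F|}-\frac{\mathbf 1_B}{|B|},\qquad b(\theta)=\sum_{x\in X}\min\Big(\log L,\ \log^+\frac\tau{L\rho(\theta,x)}\Big).
\]
On a cap of radius less than $\tau/L$, at most one term of $b$ is nonzero. On larger caps the mean of $b$ is $O(1)$. Therefore
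\begin{equation}\label{test}
\|b\|_{BMO}\lesssim1,\qquad0\le b\le(\log L)\mathbf 1_B,\qquad\int ab=\log L-O(1).
\end{equation}

Let $Z$ be any zone of width $t\le\tau$. Apply \eqref{zonecap} to $B$ and the zone widened by $2\tau/L$. This shows that $Z$ meets a proportion $O(t/\tau+1/L)$ of the small caps. Applying \eqref{zonecap} also to each small cap, we get
\[
\int_Z|a|\lesssim\min(t/\tau+1/L,\ L^2t/\tau)\lesssim(t/\tau)^{1/3}.
\]
By \eqref{level} and summation over parallel zones, the same bound holds for $\int_Z|Q_ta|$. Since $a$ has mean zero, \eqref{kernels} also gives $\|Q_ta\|_1\lesssim\min(1,\tau/t)$. So for the kernel $a$,
\[
\int_0^1K_t(M)\frac{dt}t\lesssim\int_0^1\min\{1,M(t/\tau)^{1/3},\tau/t\}\frac{dt}t\lesssim\log2M,
\]
uniformly in $B$ and $L$.

For $j\ge2$, take disjoint caps $B_j$ in an open hemisphere, with radii $\tau_j\le\exp(-e^j)$. Let $a_j,b_j$ be the functions above for $L=e^{j^3}$. With $Y$ as in Section \ref{sec3}, put
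\[
\Omega(\theta)=\sum_{j\ge2}j^{-2}\big(a_j(\theta_1)+a_j(-\theta_1)\big)Y(\theta_2,\dots,\theta_d).
\]
This kernel is integrable, even in each variable, and belongs to every $\cZ_\beta$. By \eqref{test}, $\langle\Omega,b_j\otimes Y\rangle\to\infty$.

It remains to see that $\langle\Omega',b_j\otimes Y\rangle$ stays bounded for $\Omega'$ in each of the three classes. If $\Omega'\in H^1(\Sigma)$, then integrating it against $Y$ gives an element of $H^1(S^{n-1})$, because $Y$ is an eigenfunction of the Poisson operators. The bound follows from \eqref{test} and the atomic decomposition on one sphere (see \cite[Theorem 4.2]{CFHW} and the references there). If $\Omega'$ lies in $\mathcal G_\alpha$ or in $L(\log L)^\alpha$, then
\[
\int_{\{\theta_1\in B_j\}}|\Omega'|\lesssim(\log(1/\tau_j))^{-\alpha}\le e^{-\alpha j},
\]
and the pairing is $O(j^3e^{-\alpha j})$.
\endpf

\section{Proof of Theorem \ref{thm4}}\label{sec5}

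We need two facts about real polynomials $q$ of degree at most $D$, restricted to $S^{n-1}$. Let $B$ be a cap with center $\theta_0$ and radius $\tau\le\pi$, and write $\|q\|_B=\sup_B|q|$. Then
\begin{gather}
|\nabla_Sq(\theta)|\lesssim\tau^{-1}\|q\|_B\big(1+\rho(\theta,\theta_0)/\tau\big)^{2D},\qquad\theta\in S^{n-1},\label{growth}\\
\frac1{|B|}\int_B|q|^{-1/(4D)}\lesssim\|q\|_B^{-1/(4D)}.\label{remez}
\end{gather}
Indeed, in stereographic coordinates $y$ centered at $\theta_0$ we have $q=\tilde q(y)(1+|y|^2)^{-D}$ with $\deg\tilde q\le2D$. Within the hemisphere $|y|\le1$, \eqref{growth} follows by scaling. There \eqref{remez} follows from the Remez inequality \cite{BG}: on a Euclidean ball, the set $\{|\tilde q|\le\varepsilon\sup|\tilde q|\}$ has relative measure $O(\varepsilon^{1/(2D)})$. The remaining cases hold because the supremum over any hemisphere is a norm on this finite-dimensional space. By \eqref{remez} and Jensen's inequality, $\|q\|_B$ is comparable to the quadratic mean of $q$ on $B$.

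The next lemma adapts the estimates for atoms in \cite{FP}, keeping track of the gain that comes from cancellation at a finer scale.

\begin{Lemma}\label{lematom}
Let $|h|\le1$ and $1<p<\infty$. There is $\delta=\delta(p,d,D)>0$ with the following property. If $R$ is a product of caps $B_i$ with radii $\tau_i\in[t_i,1]$, $|a|\le|R|^{-1}\mathbf 1_R$ and $\omega=\Phi_ta$, then
\[
\|T^*_{\omega,h,P}f\|_p+\|\mu_{\omega,h,P}f\|_p\lesssim\prod_i(t_i/\tau_i)^\delta\|f\|_p .
\]
\end{Lemma}

{\bf Proof:}
Fix $i$, and drop this index from $B_i,t_i,\tau_i$. Let $\theta_0$ be the center of $B$, and let $P_{i,\nu}$ be the homogeneous part of $P_i$ of degree $\nu$. For $1\le\nu\le D$ put
\[
q_\nu(\theta)=\xi_i\cdot\big(P_{i,\nu}(\theta)-P_{i,\nu}(\theta_0)\big).
\]
The quadratic mean of $q_\nu$ on $B$ has the form $|L_{i,\nu}\xi_i|$. If all $L_{i,\nu}$ vanish, then $P_i(r\theta)$ is independent of $\theta$ by \eqref{growth}, and both operators are zero. Otherwise these matrices define a gauge $\varrho_i$. Put
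\[
\lambda=\max_\nu2^{k_i\nu}\|q_\nu\|_B,\qquad I=\Big(\int_{[1,2]^d}|\widehat\omega(2^kr,\xi)|^2dr\Big)^{1/2}.
\]
Since $2^{k_i}\varrho_i(\xi_i)\cong\max_\nu(2^{k_i\nu}\|q_\nu\|_B)^{1/\nu}$, we have $[\lambda]\lesssim[2^{k_i}\varrho_i(\xi_i)]$.

We first use cancellation. For $\eta\in B$ and $1\le r_i\le2$, \eqref{growth} shows that the phase $\xi_i\cdot P_i(2^{k_i}r_i\theta)$ differs from its value at $\eta$ by at most $C\lambda(\rho/\tau)(1+\rho/\tau)^{2D}$, where $\rho=\rho(\theta,\eta)$. Since $\Phi_t1=0$ and $t\le\tau$, \eqref{kernels} gives
\[
\big|\Phi_t\big(e^{-\ii\xi_i\cdot P_i(2^{k_i}r_i\,\cdot)}\big)(\eta)\big|\lesssim\lambda t/\tau .
\]
The corresponding factors in the other variables are bounded, and $\|a\|_1\le1$. Hence
\begin{equation}\label{I1}
I\lesssim\lambda t/\tau .
\end{equation}

Next we use oscillation in $r_i$. By \eqref{kernels}, $|\omega|\lesssim\prod_lW_l(\theta_l)$, where $W_l=\sum_{j\ge0}2^{-j}|2^jB_l|^{-1}\mathbf 1_{2^jB_l}$. By Minkowski's inequality we may freeze the other variables. We then expand the square and use van der Corput's estimate
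\[
\Big|\int_1^2e^{\ii(c_1r+\dots+c_Dr^D)}dr\Big|\lesssim\min\big(1,(\max_\nu|c_\nu|)^{-1/D}\big).
\]
If $\nu$ attains the maximum defining $\lambda$, this gives
\[
I^2\lesssim\iint W_i(\theta)W_i(\eta)\big(2^{k_i\nu}|q_\nu(\theta)-q_\nu(\eta)|\big)^{-1/(4D)}d\theta\,d\eta .
\]
Since $q_\nu(\theta_0)=0$, we have $\|q_\nu-c\|_{2^jB}\ge\frac12\|q_\nu\|_B$ for every constant $c$. So \eqref{remez} yields
\begin{equation}\label{I2}
I\lesssim\lambda^{-1/(8D)}.
\end{equation}

Put $\sigma=1/(24D)$. For $\lambda\le1$ use \eqref{I1}. For $\lambda\ge1$ take the geometric mean of \eqref{I1} and \eqref{I2} with weights $\sigma$ and $1-\sigma$. In both cases $I\lesssim([\lambda]t/\tau)^\sigma$. This holds for every $i$, so
\[
I\lesssim\prod_i\Big(\frac{t_i}{\tau_i}[2^{k_i}\varrho_i(\xi_i)]\Big)^{\sigma/d}.
\]
By the Cauchy--Schwarz inequality, the left side of \eqref{hyp} is at most $2^{-|m|/2}I$. Lemma \ref{lemLP} now applies with $\vartheta=\prod(t_i/\tau_i)^{\sigma/d}$.
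\endpf

{\bf Proof of Theorem \ref{thm4}:}
We may assume that $|h|\le1$, that $f$ is a Schwartz function with $\|f\|_p=1$ and, by Fatou's lemma, that $h$ has compact support in $(0,\infty)^d$. By linearization and duality, $\|T^*_{\Omega,h,P}f\|_p$ is the supremum of $|\langle\Omega,\Psi\rangle|$ over the smooth functions
\[
\Psi(\theta)=\int G(x)\int_{\epsilon(x)<r<\epsilon'(x)}h(r)f(x-P(r\theta))\frac{dr}r\,dx .
\]
Here $\epsilon,\epsilon'$ are measurable, and $G$ is bounded and compactly supported with $\|G\|_{p'}\le1$. Each such $\Psi$ satisfies $|\langle\omega,\Psi\rangle|\le\|T^*_{\omega,h,P}f\|_p$ for every $\omega$. For $R$ as in Lemma \ref{lematom} we therefore have
\[
\frac1{|R|}\int_R|\Phi_t\Psi|=\sup_{|a|\le|R|^{-1}\mathbf 1_R}|\langle\Phi_ta,\Psi\rangle|\lesssim\prod_i(t_i/\tau_i)^\delta .
\]
By \eqref{repro} and Lemma \ref{lemCar},
\[
|\langle\Omega,\Psi\rangle|\le\int_{(0,1]^d}\int_\Sigma|Q_t\Omega||\Phi_t\Psi|\,d\theta\,\frac{dt}t\lesssim\|\mathcal N\Omega\|_1 .
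\]
For $\mu_{\Omega,h,P}$ the same argument applies to
\[
\Psi(\theta)=\iint\frac{G(x,s)}{s_1\cdots s_d}\int_{0<r<s}h(r)f(x-P(r\theta))\,dr\,\frac{ds}s\,dx,
\]
where $G$ is bounded, compactly supported, and of norm at most $1$ in $L^{p'}(dx;L^2(ds/s))$. The assertion for $H^1$ kernels follows from Theorem \ref{thm3}(i).
\endpf

\end{document}
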